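\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HA}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
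\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Hyp}{\mathbf{H}_{+}^{N,N-1}}
\newcommand{\VE}{Property~\textup{(VE)}}
\newcommand{\VET}{Property~$(\widetilde{\mathrm{VE}})$}
\newcommand{\pairing}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ord}{\operatorname{ord}_2}

\title[A short proof of the Kannaka--Tojo theorem]
{A short proof of the Kannaka--Tojo theorem on
Hurwitz--Radon numbers and proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kannaka and Tojo determined the semisimple Lie groups without compact
factors that act properly on a family of homogeneous spaces containing
the pseudo-Riemannian hyperbolic space of signature $(N,N-1)$. They are
the groups $Spin(n,1)$ with $n$ at most a Hurwitz--Radon number. We give
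a short proof for the whole family, with no case distinctions. A longest
restricted root identifies the Lie algebra, and the matrix function
$X\mapsto\sin(\pi X/2)$ turns its generators into a solution of the
Hurwitz--Radon equations. We use neither the classification of simple
Lie algebras, nor highest weight theory for spin groups, nor Adams'
theorem on vector fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write a positive integer $N$ as an odd multiple of $2^{4a+b}$, where
$0\le b\le 3$. Its \emph{Hurwitz--Radon number} is
\[
\rho(N):=8a+2^b.
\]
Hurwitz~\cite{Hurwitz} and Radon~\cite{Radon} found this number by
solving a system of matrix equations. Kannaka and Tojo~\cite{KT}
discovered that it also decides which semisimple groups act properly on
certain pseudo-Riemannian manifolds. We reprove their theorem by writing
down a solution of the matrix equations directly from a proper action.

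\subsection{Illustrative example of the main result}

The model case is the space form
\[
\Hyp=\{x\in\R^{2N}\mid x_1^2+\dots+x_N^2-x_{N+1}^2-\dots-x_{2N}^2=-1\}.
\]
Throughout the paper, \emph{$L$ is a non-trivial connected semisimple Lie
group without compact factors, other than a non-trivial finite cover of
$SL(2,\R)$}. The last exclusion is forced, and it is automatic for linear
groups; see Remark~\ref{rem:covers}.

\begin{theorem}[{\cite[Thm.~1.1]{KT}}]\label{thm:H}
There is a proper isometric action of $L$ on $\Hyp$ exactly when
$L\simeq Spin(n,1)$ for some $n$ with $2\le n\le\rho(N)$.
\end{theorem}

The general form of this result is Theorem~\ref{thm:main}. It applies to
every homogeneous space $G/H$ with \VET, and the bound is a number
$\rho^{(1)}(\fg,\iota)$ attached to $\fg$ and a representation $\iota$.
We prove it in this generality.

\subsection{Background and motivation}

If $L$ acts properly on $G/H$, then its discrete subgroups act properly
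discontinuously. Kobayashi~\cite{Kobayashi} developed this source of
Clifford--Klein forms and gave a criterion for properness.
Okuda~\cite{Okuda} used the criterion to find all semisimple symmetric
spaces on which $SL(2,\R)$ acts properly. Kobayashi--Yoshino
\cite[Sect.~4]{KY} constructed proper actions of spin groups from Clifford
algebras. The theorem of \cite{KT} says that on certain spaces no other
semisimple groups occur. Its invariants were later interpreted through
fundamental vector fields by Miyaji~\cite{Miyaji}, who quotes the theorem
from \cite{KT}. We know of no proof other than the original one.

That proof has two substantial steps. To show that
$\fl\simeq\fso(n,1)$, it goes through the classification of real simple
Lie algebras and finds $\fsl(3,\R)$, $\mathfrak{su}(2,1)$ or $\fso(3,2)$
in every other non-compact one \cite[Sect.~3.1]{KT}. To bound $n$, it
replaces a given representation of $Spin(n,1)$ by a sum of (semi)spin
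representations of the same dimension, and checks, for each type of
classical group $G$, that the new representation still lands in $G$. This
calls for dimensions, Cartan indices, signatures and embedding criteria
\cite[Sects.~5.4--5.7, Apps.~A and~B.2]{KT}.

One could also bound $n$ topologically, as Kobayashi--Yoshino
\cite[Sect.~5]{KY} do for tangential space forms, because a proper action
yields an $n$-dimensional space of matrices whose non-zero elements are
invertible. That route rests on Adams' theorem~\cite{Adams} and, for
general $G$, on its consequence \cite[Thm.~B]{KT}.

\subsection{Overview of the proof}

Let $\fl=\fk_L+\fp_L$ be a Cartan decomposition. In place of the first
step, a parity argument with a longest restricted root gives an inner
product on $\fp_L$ such that, for orthonormal $X,Y\in\fp_L$,
\[
X\text{ has odd integer eigenvalues},\qquad [X,[X,Y]]=4Y.
\]
The second relation characterizes $\fso(n,1)$. In place of the second
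step, we take an orthonormal basis $X_1,\dots,X_n$ of $\fp_L$ and put
\[
\gamma_j:=\sin(\pi X_j/2).
\]
The two displayed properties say that the $\gamma_j$ square to the
identity and anticommute. Since the sine is odd, the $\gamma_j$ stay in
the classical Lie algebra $\fg$. This is the inequality
$n\le\rho^{(1)}(\fg,\iota)$.

Several ingredients are borrowed. From \cite{KT} we keep the two parity
observations in Lemmas~3.4 and~3.6, the reduction of properness to
$Spin(2,1)$ in Lemma~5.2, and the Clifford construction of proper actions
in Section~5.3 (compare \cite{KY}). The grading by a longest root is a
standard tool for minimal nilpotent orbits; see, e.g., \cite{OkudaMin}.
The matrices $\sqrt{-1}\gamma_j$ represent lifts of half-turns to the
compact group $Spin(n+1)$. It is classical that such lifts anticommute,
and they generate the finite group in Eckmann's proof~\cite{Eckmann} of
the Hurwitz--Radon theorem. The point added here is that, after division
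by $\sqrt{-1}$, these \emph{group} elements lie in the \emph{Lie algebra}
$\fg$.

\subsection{Organization of the paper}

Section~\ref{sec:main} states Theorem~\ref{thm:main}, splits it into
Theorems~\ref{thm:I} and~\ref{thm:II}, and deduces Theorem~\ref{thm:H}.
The two halves are proved in Sections~\ref{sec:rigid}
and~\ref{sec:bound}. Section~\ref{sec:sym} is a supplement, in which we
check the hypothesis and evaluate the bound for all ten families of
symmetric spaces in \cite{KT}. That paper also shows that its list of
symmetric spaces is complete, and computes a second invariant
$\rho^{(2)}$. These are separate results, which we neither use nor
reprove.

\subsection{Notation and conventions}

Lie algebras are real and are named by the Gothic letters of their groups.
We write $I$ for an identity matrix, $\ord$ for the $2$-adic valuation,
and $A_0:=\diag(1,-1)\in\fsl(2,\R)$. An action on a manifold is
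\emph{proper} if $\{g\mid gC\cap C\ne\emptyset\}$ is compact for every
compact set $C$. Actions on $G/H$ are always given by homomorphisms
to~$G$.

\section{Main results and first reductions}\label{sec:main}

After recalling some standard facts, we give the definitions of \cite{KT}
in the form we need and state the theorems.

\subsection{Preliminary: semisimple Lie algebras and spin groups}
\label{sec:prelim}

\begin{fact}[{\cite[Chap.~VI]{Knapp}; for (iii), also
\cite[Thm.~6]{Mostow}}]\label{fact:lie}
Let $\fl=\fk_L+\fp_L$ be a Cartan decomposition of a semisimple Lie
algebra, $\fa_L$ a maximal abelian subspace of $\fp_L$, and $\Sigma$ the
set of restricted roots, with lengths measured by the Killing form.
\begin{enumerate}
\item $\Sigma$ spans $\fa_L^*$. For each $\alpha\in\Sigma$ there is an
$\fsl_2$-triple
$(A_\alpha,E_\alpha,F_\alpha)\in\fa_L\times\fl_\alpha\times\fl_{-\alpha}$
with $\beta(A_\alpha)=2\pairing{\beta}{\alpha}/\pairing{\alpha}{\alpha}$
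for all $\beta\in\Sigma$.
\item Every element of $\fp_L$ is conjugate into $\fa_L$ under
$\exp(\ad\fk_L)$. If $\fl$ has no compact simple ideal, then $\fp_L$
generates $\fl$.
\item If $\fl$ lies in a semisimple Lie algebra $\fg$ with Cartan
decomposition $\fk+\fp$, then some inner automorphism of $\fg$ sends
$\fk_L$ into $\fk$ and $\fp_L$ into $\fp$.
\end{enumerate}
\end{fact}

Let $n\ge2$. The simple Lie algebra $\fso(n,1)$ is generated by the
matrices
\[
B(v):=\begin{pmatrix}0&2v\\ 2\,{}^tv&0\end{pmatrix}\qquad(v\in\R^n).
\]
The group $Spin(n,1)$ is the connected double cover of $SO_0(n,1)$. It is
simply connected for $n\ge3$. Its complexification is always simply
connected, so every homomorphism from $\fso(n,1)$ to the Lie algebra of a
linear group lifts to $Spin(n,1)$. We identify the subgroup $Spin(2,1)$
with $SL(2,\R)$ so that $B(e_1)=A_0$. The center of $Spin(n,1)$ is the
center $\{\pm1\}$ of this subgroup.

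\begin{lemma}\label{lem:proper}
An action of $Spin(n,1)$ on a manifold is proper if and only if every
compact set $C$ satisfies $\exp(tA_0)C\cap C=\emptyset$ for all large $t$.
In particular, it is proper if and only if its restriction to $SL(2,\R)$
is.
\end{lemma}

\begin{proof}
Enlarge $C$ to be $Spin(n)$-invariant, and use the Cartan decomposition
$Spin(n,1)=Spin(n)\exp(\R_{\ge0}A_0)Spin(n)$.
\end{proof}

\subsection{Property (VE) and the Hurwitz--Radon number}

\begin{setting}\label{setting}
Let $G$ be a linear semisimple Lie group with connected complexification,
and $H$ a closed reductive subgroup. Let
$\iota\colon\fg\to\mathfrak{gl}(d,\C)$ identify $\fg$, in a suitable
basis, with a classical Lie algebra in its standard representation. We
regard elements of $\fg$ as matrices by means of $\iota$. Thus
\begin{equation}\label{eq:classical}
\fg=\{X\in\mathcal A\mid\tr X=0\}\quad\text{or}\quad
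\fg=\{X\in\mathcal A\mid\tr X=0,\ \sigma(X)=-X\}.
\end{equation}
Here $\mathcal A\subset M(d,\C)$ is $M(d,\R)$, $M(d,\C)$ or $M(d/2,\HA)$,
and $\sigma$ is the adjoint for a non-degenerate (skew-)symmetric or
(skew-)hermitian form. With the usual choice of forms, the skew-hermitian
and the hermitian matrices in $\fg$ give a Cartan decomposition
$\fg=\fk+\fp$.
\end{setting}

\begin{definition}
A homomorphism $\psi\colon\fsl(2,\R)\to\mathfrak{gl}(d,\C)$ is \emph{very
even} if its irreducible summands all have even dimension. Equivalently,
all eigenvalues of $\psi(A_0)$ are odd; equivalently, $\psi(A_0)$ is
invertible.

The space $G/H$ has \emph{\VE\ for $\iota$} if the homomorphisms
$\fsl(2,\R)\to\fg$ that give proper $SL(2,\R)$-actions on $G/H$ are
precisely the very even ones. If in addition $\iota$ lifts to $G$, then
$G/H$ has \emph{\VET\ for $\iota$}.
\end{definition}

\begin{definition}
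A \emph{Clifford system} of size $n$ is a family
$\gamma_1,\dots,\gamma_n\in\fp$ with
\[
\gamma_j^2=I,\qquad\gamma_j\gamma_k=-\gamma_k\gamma_j\quad(j\ne k).
\]
Equivalently, $f(v):=\sum_jv_j\gamma_j$ satisfies $f(v)^2=\|v\|^2I$ on
$\R^n$. The largest size of a Clifford system is denoted by
$\rho^{(1)}(\fg,\iota)$.
\end{definition}

All Cartan decompositions are conjugate, so this number does not depend
on the choice of $\fp$. It is tied to $\rho(N)$ by the following
algebraic result.

\begin{fact}[Hurwitz~\cite{Hurwitz}, Radon~\cite{Radon}]\label{fact:HR}
A linear map $A\colon\R^n\to M(N,\R)$ with ${}^tA(v)A(v)=\|v\|^2I$ for all
$v$ exists if and only if $n\le\rho(N)$.
\end{fact}

For $\fg=\fso(N,N)$, the space $\fp$ consists of the matrices
$\left(\begin{smallmatrix}0&A\\ {}^tA&0\end{smallmatrix}\right)$ with
$A\in M(N,\R)$. Such a matrix squares to $I$ exactly when $A$ is
orthogonal. Hence
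\begin{equation}\label{eq:soNN}
\rho^{(1)}(\fso(N,N),\iota)=\rho(N).
\end{equation}

\subsection{Classification of the groups that act properly}

The goal of the paper is the following.

\begin{theorem}[{\cite[Thm.~2.14]{KT}}]\label{thm:main}
Suppose that $G/H$ has \VET\ for $\iota$. Then there is a proper action
of $L$ on $G/H$ exactly when $L\simeq Spin(n,1)$ for some $n$ with
$2\le n\le\rho^{(1)}(\fg,\iota)$.
\end{theorem}

We prove two more precise statements, which are Theorems~C and~D
of~\cite{KT}.

\begin{maintheorem}\label{thm:I}
Suppose that $G/H$ has \VE\ for $\iota$, and that $L$ is a subgroup of $G$
acting properly on $G/H$. Then $\fl\simeq\fso(n,1)$ for some $n\ge2$. If
$\iota$ lifts to $G$, then $L\simeq Spin(n,1)$.
\end{maintheorem}

\begin{maintheorem}\label{thm:II}
Suppose that $G/H$ has \VE\ for $\iota$, and let $n\ge2$. Then there is a
proper action of $Spin(n,1)$ on $G/H$ exactly when
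$n\le\rho^{(1)}(\fg,\iota)$.
\end{maintheorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Theorems~\ref{thm:I} and~\ref{thm:II}]
Let $\varphi\colon L\to G$ give a proper action. Its kernel is compact,
hence finite, as $L$ has no compact factors. By Theorem~\ref{thm:I} for
$\varphi(L)$, the group $L$ is a finite cover of $Spin(n,1)$. This cover
is trivial, by simple connectedness if $n\ge3$ and by our convention if
$n=2$. Theorem~\ref{thm:II} gives the range of $n$ and the converse.
\end{proof}

\begin{remark}\label{rem:covers}
Every homomorphism from a connected finite cover of $SL(2,\R)$ to the
linear group $G$ factors through $SL(2,\R)$. Such a cover therefore acts
properly precisely when $SL(2,\R)$ does. This settles the groups that we
excluded, and shows that the same exclusion has to be understood in
\cite[Thms.~1.1 and~2.14]{KT}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
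If $N=1$, the space is a pair of lines, $L$ can only act trivially, and
$\rho(1)=1$. Let $N\ge2$. Then $\Hyp=SO(N,N)/SO(N,N-1)$ has isometry group
$O(N,N)$. By Theorem~\ref{thm:main} and \eqref{eq:soNN}, we need only
check \VE\ for the standard representation.

Given $\psi\colon\fsl(2,\R)\to\fso(N,N)$, put $X=\psi(A_0)$ and split
$\R^{2N}=V_+\oplus V_0\oplus V_-$ by the signs of the eigenvalues of $X$.
The spaces $V_\pm$ are isotropic, dual to each other and orthogonal to
$V_0$. So $V_0$ has signature $(m,m)$ for some $m$. If $m>0$, then
$\exp(\R X)$ fixes a point of $\Hyp$, and the action is not proper. If
$m=0$, every point of $\Hyp$ has a non-zero $V_+$-component, since $V_-$
is isotropic. Hence $\exp(tX)$ sends compact sets to infinity as
$t\to+\infty$, and the action is proper by Lemma~\ref{lem:proper}.
Finally, $m=0$ means that $\psi$ is very even.
\end{proof}

\section{Semisimple Lie groups that can act properly}\label{sec:rigid}

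In this section we prove Theorem~\ref{thm:I}. The same argument provides
the two identities needed in Section~\ref{sec:bound}.

\subsection{Recognizing \texorpdfstring{$\fso(n,1)$}{so(n,1)}}

The first lemma is the familiar argument that sectional curvature
determines the curvature tensor.

\begin{lemma}\label{lem:so}
Let $n\ge2$, and let $f$ be a linear map from $\R^n$ to a Lie algebra with
$[f(u),[f(u),f(v)]]=4f(v)$ for all orthonormal pairs $u,v$. Then
$B(v)\mapsto f(v)$ extends to a Lie algebra homomorphism on $\fso(n,1)$.
\end{lemma}

\begin{proof}
The trilinear map
\[
T(u,v,w):=[f(u),[f(v),f(w)]]-4f\bigl(\pairing uvw-\pairing uwv\bigr)
\]
vanishes when $v=w$ and, by hypothesis, when $u=v$. So it is alternating,
and its cyclic sum is $3T$. This sum is zero by the Jacobi identity. The
equation $T=0$ and the Jacobi identity express all brackets among the
elements $f(e_j)$ and $[f(e_j),f(e_k)]$ $(j<k)$ as linear combinations of
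these elements, with coefficients independent of $f$. The map $B$
satisfies the hypothesis too, and for $f=B$ these elements are a basis of
$\fso(n,1)$.
\end{proof}

\begin{proposition}\label{prop:root}
Let $\fl\subset\mathfrak{gl}(d,\C)$ be a non-zero semisimple Lie algebra
with no compact simple ideal. Suppose that every non-zero homomorphism
$\fsl(2,\R)\to\fl$ is very even. Then $\fp_L$ has an inner product for
which every unit vector $X$ satisfies:
\begin{enumerate}
\item the eigenvalues of $X$ on $\C^d$ are odd integers;
\item $[X,[X,Y]]=4Y$ for all $Y\in\fp_L$ orthogonal to $X$.
\end{enumerate}
Moreover, $\fl\simeq\fso(n,1)$ with $n=\dim\fp_L\ge2$.
\end{proposition}

\begin{proof}
Let $\alpha\in\Sigma$ be a longest root. The eigenvalues of $A_\alpha$ are
odd. Those of $\ad A_\alpha$ are differences of these, hence even. Suppose
that there is a root $\beta\ne\pm\alpha$. The Cauchy--Schwarz inequality
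gives $|\beta(A_\alpha)|<2$, so $\beta(A_\alpha)=0$. Then
$\alpha\pm\beta$ are longer than $\alpha$ and are not roots. Thus the
triples of $\alpha$ and $\beta$ commute, and their sum is a non-zero
$\fsl_2$-triple. But $A_\alpha+A_\beta$ has even eigenvalues, being a sum
of two commuting matrices with odd eigenvalues. This contradicts the
hypothesis. Therefore $\Sigma=\{\pm\alpha\}$ and $\fa_L=\R A_\alpha$.

Scale the Killing form on $\fp_L$ so that $\|A_\alpha\|=1$. On $\fp_L$,
the symmetric operator $(\ad A_\alpha)^2$ has eigenvalues in $\{0,4\}$ and
kernel $\fa_L$. So (i) and (ii) hold for $X=\pm A_\alpha$, and then for
every unit vector by Fact~\ref{fact:lie}~(ii).

Since $\fp_L$ generates $\fl$, we have $n\ge2$, and Lemma~\ref{lem:so}
gives a surjection $\fso(n,1)\to\fl$. It is injective because $\fso(n,1)$
is simple.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:I}}{Theorem I}}
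\label{sec:proofI}

Let $\psi\colon\fsl(2,\R)\to\fl$ be non-zero. As $\ad\psi(A_0)$ has the
eigenvalue $2$, the element $\exp(t\psi(A_0))$ leaves every compact subset
of $L$ as $t\to+\infty$. Since $L$ acts properly, Lemma~\ref{lem:proper}
shows that $\psi$ gives a proper $SL(2,\R)$-action. By \VE, $\psi$ is very
even. So Proposition~\ref{prop:root} applies, and $\fl\simeq\fso(n,1)$.

This isomorphism lifts to a covering $Spin(n,1)\to L$, whose kernel lies
in the center $\{\pm1\}\subset SL(2,\R)$. Suppose that $\iota$ lifts to
$G$. Then $SL(2,\R)$ acts on $\C^d$ through $L$ by a very even
representation, in which $-1$ acts as $-I$. Hence the kernel is trivial.
\qed

\section{Proper actions and Clifford systems}\label{sec:bound}

In this section we prove Theorem~\ref{thm:II} by passing from a proper
action to a Clifford system and back.

\subsection{The sine construction}

\begin{proposition}\label{prop:sine}
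In Setting~\ref{setting}, let $n\ge2$, and let $X_1,\dots,X_n\in\fp$ have
odd integer eigenvalues and satisfy $[X_j,[X_j,X_k]]=4X_k$ for $j\ne k$.
Then the matrices $\gamma_j:=\sin(\pi X_j/2)$ form a Clifford system.
\end{proposition}

\begin{proof}
The matrix $X_j$ is hermitian with odd eigenvalues, so
$\cos(\pi X_j/2)=0$. Hence
\[
\gamma_j^2=I,\qquad
\sqrt{-1}\,\gamma_j=\exp\bigl(\tfrac{\pi}{2}\sqrt{-1}\,X_j\bigr).
\]
For $k\ne j$, the matrix $X_k$ lies in the sum of the
$(\pm2)$-eigenspaces of $\ad X_j$. Therefore
\[
\gamma_jX_k\gamma_j^{-1}
=\exp\bigl(\tfrac{\pi}{2}\sqrt{-1}\,\ad X_j\bigr)X_k=-X_k.
\]
Since the sine is odd, it follows that
$\gamma_j\gamma_k\gamma_j^{-1}=-\gamma_k$. As $n\ge2$, this also gives
$\tr\gamma_k=0$ for every $k$.

Finally, $\gamma_k$ is an odd power series in $X_k$ with real
coefficients. So it is hermitian and lies in $\mathcal A$, and
$\sigma(X_k)=-X_k$ implies $\sigma(\gamma_k)=-\gamma_k$. By
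\eqref{eq:classical}, $\gamma_k\in\fp$.
\end{proof}

\begin{remark}
The $\gamma_j$ need not lie in the Lie algebra generated by the $X_j$. In
the four-dimensional irreducible representation of $\fsl(2,\R)$, for
instance, $X_1=\diag(3,1,-1,-3)$ gives $\gamma_1=\diag(-1,1,-1,1)$.
\end{remark}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:II}}{Theorem II}}

Suppose that $Spin(n,1)$ acts properly, and let $L$ be its image in $G$.
Then $\fl\simeq\fso(n,1)$, so $\dim\fp_L=n$. After conjugating, we may
assume that $\fp_L\subset\fp$, by Fact~\ref{fact:lie}~(iii). We saw in
Section~\ref{sec:proofI} that Proposition~\ref{prop:root} applies to
$\fl$. An orthonormal basis of $\fp_L$ therefore satisfies the hypotheses
of Proposition~\ref{prop:sine}, and $n\le\rho^{(1)}(\fg,\iota)$.

Conversely, let $f\colon\R^n\to\fp$ be linear with $f(v)^2=\|v\|^2I$. For
orthonormal $u,v$, the involution $f(u)$ anticommutes with $f(v)$, so
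\[
[f(u),[f(u),f(v)]]=2f(v)-2f(u)f(v)f(u)=4f(v).
\]
Lemma~\ref{lem:so} gives a homomorphism $\fso(n,1)\to\fg$, which lifts to
$Spin(n,1)\to G$. It sends $A_0$ to the invertible matrix $f(e_1)$, so its
restriction to $\fsl(2,\R)$ is very even. By \VE\ and
Lemma~\ref{lem:proper}, the action of $Spin(n,1)$ is proper. \qed

\medskip
The proofs of Theorems~\ref{thm:H} and~\ref{thm:main} are now complete.

\section{Symmetric spaces with Property (VE)}\label{sec:sym}

Nothing above depends on this section. Its purpose is to make
Theorem~\ref{thm:main} explicit for the symmetric spaces listed in
\cite{KT}, again without relying on that paper.

\begin{proposition}[{cf.\ \cite[Thms.~A~(i) and~B]{KT}}]\label{prop:table}
Every space $G/H$ in Table~\ref{table} has \VET\ for the standard
representation $\iota$, and $\rho^{(1)}(\fg,\iota)$ has the value shown.
\end{proposition}

\begin{table}[htbp]
\centering\small
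\begin{tabular}{rccc}
 & $G$ & $H$ & $\rho^{(1)}(\fg,\iota)$\\ \hline
1 & $SL(2N,\R)$ & $SO(N+1,N-1)$ & $\rho(N)+1$\\
2 & $SL(2N,\C)$ & $SU(N+1,N-1)$ & $2\ord(N)+3$\\
3 & $SL(2N,\HA)$ & $Sp(N+1,N-1)$ & $\rho(8N)-3$\\
4 & $SO^*(4N)$ & $U(N+1,N-1)$ & $\rho(4N)-2$\\
5 & $SO(2N,\C)$ & $SO(N+1,N-1)$ & $\rho(2N)-1$\\
6 & $SO(N,N)$ & $SO(p,p+1)\times SO(q+1,q)$ & $\rho(N)$\\
7 & $SU(N,N)$ & $S(U(p,p+1)\times U(q+1,q))$ & $2\ord(N)+2$\\
8 & $Sp(N,N)$ & $Sp(p,p+1)\times Sp(q+1,q)$ & $\rho(8N)-4$\\
9 & $SO^*(4N)$ & $SO^*(4p+2)\times SO^*(4q+2)$ & $\rho(4N)-2$\\
10 & $SO(2N,\C)$ & $SO(2p+1,\C)\times SO(2q+1,\C)$ & $\rho(2N)-1$
\end{tabular}
\medskip
\caption{Here $p,q\ge0$ and $p+q=N-1$. In rows 5, 6 and 10, $N\ge2$.}
\label{table}
\end{table}

\subsection{Verification of Property (VE)}

Let $\fa_H\subset\fa$ be maximal split abelian subspaces of $\fh$ and
$\fg$, and let $W$ be the Weyl group of $(\fg,\fa)$. Any homomorphism
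$\psi\colon\fsl(2,\R)\to\fg$ can be conjugated so that
$X:=\psi(A_0)\in\fa$.

\begin{fact}[{Kobayashi~\cite[Thm.~4.1]{Kobayashi}}]
The $SL(2,\R)$-action on $G/H$ given by $\psi$ is proper if and only if
$X\notin W\fa_H$.
\end{fact}

Since $\iota$ lifts to $G$, it remains to see that $X\in W\fa_H$ exactly
when $X$ is singular.

In rows 1--3, $\fa$ consists of the real traceless diagonal matrices of
size $2N$. The set $W\fa_H$ consists of those with entries
$\pm t_1,\dots,\pm t_{N-1},0,0$ in some order. By $\fsl_2$-theory, the
$2N$ entries of $X$ are symmetric about $0$, so $0$ occurs an even number
of times. The claim follows.

In rows 4--10, $\fa$ has coordinates $t_1,\dots,t_N$ such that the weights
of $\iota$ are the $\pm t_j$, and $W$ contains all permutations of the
coordinates. In each row $H$ has real rank $N-1$. Moreover, $\fa_H$
annihilates a non-zero vector: the forms defining the factors of $H$ have
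unequal signature or odd rank, so they are not sums of hyperbolic planes.
Thus $\fa_H\subset\{t_j=0\}$ for some $j$, and equality holds by
dimension. So $W\fa_H$ is the set of all singular matrices in $\fa$.

\subsection{Values of the bound}

We abbreviate $\rho^{(1)}(\fg,\iota)$ to $r(\fg)$. The reductions below
are of a classical kind; compare \cite{ALP} and \cite[Sect.~4]{KT}.

Normalizing $A(e_n)=I$ in Fact~\ref{fact:HR}, we see that the largest
family of anticommuting orthogonal complex structures $J_1,J_2,\dots$ on
$\R^m$ has $\rho(m)-1$ members. We may prescribe $J_1$, or the pair
$(J_1,J_2)$, since each is unique up to $O(m)$-conjugacy.

For $\fso(2N,\C)$ we have $\fp=\sqrt{-1}\,\fso(2N)$, so $r=\rho(2N)-1$.
For $\fso^*(4N)$, in a suitable basis, $\fp$ consists of the elements of
$\sqrt{-1}\,\fso(4N)$ that anticommute with $J_1$, so $r=\rho(4N)-2$.

For $\fsl(2N,\HA)$ and $\fsl(2N,\C)$ we may ignore the trace condition,
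which is automatic for two or more anticommuting involutions. Hermitian
matrices over $\HA$ are the symmetric operators on $\R^{8N}$ that commute
with $J_1,J_2$. The map $\gamma\mapsto\gamma J_1J_2$ identifies Clifford
systems with families of complex structures $J_3,J_4,\dots$ extending
$J_1,J_2$. So $r(\fsl(2N,\HA))=\rho(8N)-3$. The simple modules of the
complex Clifford algebra on $n$ generators have dimension
$2^{\lfloor n/2\rfloor}$, and averaging over the finite group generated by
the $\gamma_j$ makes them hermitian. So $r(\fsl(2N,\C))=2\ord(2N)+1$.

Finally, let $\D=\R,\C,\HA$. A traceless hermitian involution in
$M(2N,\D)$ is unitarily conjugate to $\diag(I,-I)$. The hermitian matrices
anticommuting with the latter form the space $\fp$ of $\fso(N,N)$,
$\mathfrak{su}(N,N)$ or $\mathfrak{sp}(N,N)$, respectively. For these
three algebras, therefore, $r=r(\fsl(2N,\D))-1$. With \eqref{eq:soNN},
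this gives the remaining rows and proves Proposition~\ref{prop:table}.
\qed

\end{document}
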